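# Response solutions near a degenerate equilibrium: sharp conditions on the forcing and on the frequency

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cheng, de la Llave and Wang constructed response solutions of $\dot x=x^l+h(\omega t,x)+\varepsilon f(\omega t,x)$ when the oscillating part of $f(\cdot,0)$ is small. We remove this assumption and allow the mean of $f$ to vanish at $x=0$ to any order $p<l/2$, under an optimal arithmetic condition. For odd $l$ and arbitrary $\omega$ and $f$, we show that a response solution exists for all values of the mean outside a set of box dimension at most $1/2$. Exceptional values do occur, even for entire $f$. For three or more frequencies, these results determine exactly which nonzero 1-jets of the averaged forcing guarantee a response solution for every $\omega$.

## 1. Introduction

Consider
$$\dot x=x^l+h(\omega t,x)+\varepsilon f(\omega t,x),\qquad x\in\mathbb R,\tag{1}$$
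where $l\ge2$ and $\partial_x^jh(\theta,0)=0$ for $j\le l$. The vector $\omega\in\mathbb R^d$ is *nonresonant*: $k\cdot\omega\ne0$ for all $k\in\mathbb Z^d\setminus\{0\}$. Integrals over $\mathbb T^d=\mathbb R^d/2\pi\mathbb Z^d$ are normalized, and a bar denotes the mean. Put $|k|=\sum|k_i|$ and
$$f_j=\frac{\partial_x^jf(\cdot,0)}{j!},\qquad \beta(\omega)=\limsup_{|k|\to\infty}\frac1{|k|}\log\frac1{|k\cdot\omega|}\in[0,\infty].$$

A *response solution* of $\dot x=F(\omega t,x)$ is a solution $u(\omega t)$ with $u\in C(\mathbb T^d)$. Equivalently, $\partial_\omega u=F(\theta,u)$, where $\partial_\omega$ is the derivative along $\omega$. It is *hyperbolic* if $\chi(u):=\int F_x(\theta,u(\theta))\,d\theta\ne0$.

For $\rho\ge0$ and an integer $m>d/2$, let $H^{\rho,m}$ be the Banach algebra of real functions with
$$\|u\|^2=\sum_k|\hat u_k|^2e^{2\rho|k|}(1+|k|^2)^m<\infty.$$
"Analytic on the strip $\rho$" means real analytic near $\{|\operatorname{Im}\theta_i|\le\rho,\ x=0\}$.

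### 1.1. Known results

* **Nonzero mean.** Improving on Si and Si [SS], the main theorem of Cheng, de la Llave and Wang [CLW] gives a locally unique response solution in $H^{\rho,m}$ for every $\omega$. It assumes that $\|f_0-\bar f_0\|$ is small compared with $|\bar f_0|\neq0$, and that $\varepsilon\bar f_0<0$ if $l$ is even. If only a continuous $u$ is wanted, smallness can be removed by rescaling and applying Bogolyubov's averaging theorem [H, Ch. V]. Xing, Li and Ji [XLJ] use this rescaling for non-hyperbolic systems with Diophantine $\omega$.
* **Zero mean.** For $\bar f_0=0\ne\bar f_1$ and $l\ge3$, [CLW] requires $f_0$ to be small and $\beta(\omega)<\rho$. (The statement for $l=2$ in the arXiv version needs a further hypothesis: $\dot x=x^2+\varepsilon\cos t$ has no periodic solution for $\varepsilon\neq0$.)
* **Arbitrary forcing.** For odd $l$ and Diophantine $\omega$, Xu and Jiang [XJ] obtain a response solution for every small analytic perturbation.
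* **Second-order equations.** The range $p<l/2$ below appears in Si and Yi [SY], under KAM-type conditions on $\omega$. Gentile and Vaia [GV] treat a degenerate damped oscillator with $d=2$ and arbitrary $\omega$, for $\varepsilon$ in a set with gaps.

To my knowledge, no optimal arithmetic condition was known when $\bar f_0=0$. Nor was it known whether the theorem of [XJ] needs any arithmetic condition.

### 1.2. Results

Let $X=H^{\rho,m}$. Theorem 1 uses the following regularity hypothesis.

**(R)** The functions $f_0,\dots,f_p$ belong to $X$. On the ball of radius $s$ in $X$, the maps $u\mapsto h(\cdot,u)$ and $u\mapsto f(\cdot,u)-\sum_{j\le p}f_ju^j$ take values in $X$ and have Lipschitz constants $O(s^l)$ and $O(s^p)$, respectively, as $s\to0$.

For $p=0$ these are the bounds used in [CLW]. By Taylor's formula and the standard composition estimates, (R) holds if $f,h$ are analytic on the strip $\rho$. It also holds if $\rho=0$, $f\in C^{m+p+1}$ and $h\in C^{m+l+1}$.

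**Theorem 1 (no smallness, optimal arithmetic condition).**

**(a)** *Let $0\le p<l/2$, with $\bar f_j=0$ for $j<p$ and $\bar f_p\ne0$. Assume (R) and*
$$\sum_{k\ne0}\frac{\hat f_{j,k}\,e^{ik\cdot\theta}}{|k\cdot\omega|^{(p-j)/(l-1)}}\in X\qquad(0\le j<p).\tag{A}$$
*Let $\sigma=\pm1$, and let $y_*$ be a simple real root of $y^l+\sigma\bar f_py^p$. There is $\delta>0$ such that, for all small $\varepsilon$ of sign $\sigma$, equation (1) has exactly one response solution*
$$u=|\varepsilon|^{1/(l-p)}(y_*+w)\quad\text{with}\quad\|w\|_X\le\delta.$$
*Moreover $\|w\|_X\to0$ as $\varepsilon\to0$.*

**(b)** *For $p=0$, condition (A) is empty. If $p\geq1$, $f$ is analytic on the strip $\rho$, and*
$$p\,\beta(\omega)<(l-1)\rho,$$
*then (A) holds in $H^{\rho',m}$ for $0\le\rho'<\rho-p\beta(\omega)/(l-1)$.*

**(c)** *This threshold is sharp for every $\omega$. Let $1\le p<l$, $a\in\mathbb R$ and $p\beta(\omega)>(l-1)\rho$. There are a zero-mean function $b$, analytic on the strip $\rho$, and positive $\varepsilon_n\to0$ such that, for $h=0$, $f=ax^p+b(\theta)$ and $\varepsilon=\pm\varepsilon_n$:*

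* *if $l$ is even, there is no response solution;*
* *if $l$ is odd, any response solutions $u_n$ satisfy $\varepsilon_n^{-1/(l-p)}\|u_n\|_\infty\to\infty$.*

The case $p=0$ is the main theorem of [CLW] without its smallness assumption, still with no loss of regularity. The case $p=1$ removes smallness from their zero-mean theorem and replaces $\beta<\rho$ by the optimal $\beta<(l-1)\rho$.

The range of $\varepsilon$ in Theorem 1 depends on $\omega$. The next result is uniform in $\omega$.

**Theorem 2 (arbitrary frequency and forcing).** *Let $f,h$ have norm at most $A\geq1$ in $C^{l+1}(\mathbb T^d\times[-1,1])$. There are $\varepsilon_0,C>0$, depending only on $l$ and $A$, such that the following holds for every nonresonant $\omega$ and $0<|\varepsilon|<\varepsilon_0$.*

*Replace $f$ by $f+s$ in (1). Let $E$ be the set of $s\in[-1,1]$ for which there is a solution with $\sup_{\mathbb R}|x|\le1/(2A)$, but no hyperbolic response solution with $\|u\|_\infty\le C|\varepsilon|^{1/l}$. For odd $l$, such a bounded solution exists for every $s$.*

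**(a)** *Any points $s_0<\dots<s_n$ of $E$ satisfy $\sum_i\sqrt{s_i-s_{i-1}}\le C$. Hence $E$ has upper box dimension at most $1/2$, and its closure has measure zero.*

**(b)** *If $l=3$, then $E$ has at most one point.*

**(c)** *If $l$ is odd, $\varepsilon\bar f_1>0$ and $C|\varepsilon|^{1/l}<|\bar f_1|$, then $E$ is empty.*

*The response solutions obtained are $C^k$, or analytic, whenever $f$ and $h$ are.*

Part (a) is a quantitative quasi-periodic counterpart of the generic result of [AOO] for limit-periodic forcing. Part (b) is closely related to the theory of equations with concave derivative in [DNO].

**Theorem 3 (nonexistence).** *Let $l\ge3$ be odd and $d\ge3$. For a dense set of nonresonant $\omega\in\mathbb R^d$ there are real entire zero-mean functions $b,c$ on $\mathbb T^d$, and positive $\varepsilon_j\to0$, such that none of the equations*
$$\dot x=x^l-\varepsilon_j\big(x+b(\omega t)+c(\omega t)x^2\big)$$
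*has a response solution.*

So the theorem of [XJ] fails without an arithmetic condition, and the sign condition in Theorem 2(c) is necessary. Dissipative scalar equations without almost periodic solutions are classical [FF]. The point here is that one fixed entire perturbation of $\dot x=x^l$ destroys all response solutions at arbitrarily small $\varepsilon$.

**Corollary 4 (classification).** *Let $d\ge3$, $(a_0,a_1)\ne(0,0)$ and $\sigma=\pm1$. The following are equivalent.*

1. *For every nonresonant $\omega$ and all analytic $f,h$ with $(\bar f_0,\bar f_1)=(a_0,a_1)$, equation (1) has a response solution for all small $\varepsilon$ of sign $\sigma$.*
2. *Either $l$ is even and $\sigma a_0<0$, or $l$ is odd and at least one of $a_0\ne0$, $\sigma a_1>0$ holds.*

*Proof.* Theorem 1(a) with $p=0$ and Theorem 2(c) show that 2 implies 1. If 2 fails, there are three cases.

* If $l$ is even and $\sigma a_0>0$, then $x^l+\varepsilon(a_0+a_1x)>0$ for all $x$ when $\varepsilon$ is small.
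* If $l$ is even and $a_0=0$, use Theorem 1(c) with $p=1$ and $\beta(\omega)=\infty$.
* If $l$ is odd, $a_0=0$ and $\sigma a_1<0$, use Theorem 3 with $f=a_1(x+b+cx^2)$. ∎

I do not know whether Theorem 3 holds for $d=2$. The case $a_0=a_1=0$ is not classified here.

## 2. Proof of Theorem 1

### Part (a)

Put $r=|\varepsilon|^{1/(l-p)}$, $\mu=r^{l-1}$ and $T_tg=g(\cdot+t\omega/\mu)$. The $T_t$ form a strongly continuous group of isometries of $X$, with generator $\mathcal D=\mu^{-1}\partial_\omega$. Constants below are independent of $\varepsilon$.

Let $Q(y)=y^l+\sigma\bar f_py^p$ and $\kappa=Q'(y_*)\ne0$. Substituting $u=r(y_*+w)$ gives
$$(\mathcal D-\kappa)w=\mathcal N(w)+\mathcal E(w)+\sum_{j=0}^pg_j\,(y_*+w)^j,\qquad g_j=\sigma r^{j-p}(f_j-\bar f_j).\tag{2}$$
Here $\mathcal N(w)=Q(y_*+w)-\kappa w$ vanishes to second order. By (R), the remainder $\mathcal E$ and its Lipschitz constant are $O(r)$ on the unit ball of $X$.

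The $g_j$ may be large in $X$, so we measure them through their integrals. Set $\alpha=\frac12-\frac1{4l}$, $\gamma=\frac12+\frac1{2l}$, and
$$\|w\|_*=\|w\|+\sup_{0<t\le1}\frac{\|T_tw-w\|}{t^\alpha},\qquad [g]_\nu=\sup_{0<t\le1}\frac1{t^{\nu}}\Big\|\int_0^tT_sg\,ds\Big\|.$$
Then $[g]_\alpha\le[g]_\gamma\le\|g\|$. The space $\{\|w\|_*<\infty\}$ is complete, and
$$\|vw\|_*\le C(\|v\|\,\|w\|_*+\|v\|_*\|w\|).\tag{3}$$

**Step 1: $\|(\mathcal D-\kappa)^{-1}g\|_*\le C[g]_\alpha$.** For $\kappa>0$ the inverse is
$$w=-\int_0^\infty e^{-\kappa t}T_tg\,dt=-\kappa\int_0^\infty e^{-\kappa t}\int_0^tT_sg\,ds\,dt.$$
The inner integral has norm at most $(1+t)[g]_\alpha$, so $\|w\|\le C[g]_\alpha$. For $\kappa<0$, integrate over negative times instead. The identity $T_tw-w=\int_0^tT_s(\kappa w+g)\,ds$ bounds the other part of $\|w\|_*$.

**Step 2: $[gw]_\gamma\le C[g]_\gamma\|w\|_*$.** This is Young's estimate [Y]. With $t_i=i2^{-n}t$, the sums
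$$I_n=\sum_{i<2^n}(T_{t_i}w)\int_{t_i}^{t_{i+1}}T_sg\,ds$$
converge to $\int_0^tT_s(gw)\,ds$. We have $\|I_0\|\le Ct^\gamma[g]_\gamma\|w\|$ and
$$\|I_{n+1}-I_n\|\le C\,2^n(2^{-n}t)^{\alpha+\gamma}[g]_\gamma\|w\|_*.$$
These bounds are summable because $\alpha+\gamma>1$.

**Step 3: $[g_0]_\alpha\to0$, and $[g_j]_\gamma\to0$ for $1\le j\le p$.** Let $a=(p-j)/(l-1)\in[0,\frac12]$. Then
$$\Big|\int_0^Te^{isk\cdot\omega}ds\Big|\le T^{1-a}|k\cdot\omega|^{-a}\phi(T|k\cdot\omega|),\qquad\phi(z)=\min(z^a,2z^{a-1}).$$
The function $\phi$ is bounded and tends to $0$ at infinity. By dominated convergence, using (A) when $j<p$,
$$\Big\|\int_0^T(f_j-\bar f_j)(\cdot+s\omega)\,ds\Big\|=T^{1-a}\delta_j(T),$$
where $\delta_j$ is bounded and tends to $0$ at infinity. Since $r^{j-p}=\mu^{-a}$,
$$\Big\|\int_0^tT_sg_j\,ds\Big\|=t^{1-a}\delta_j(t/\mu).$$
For $j=0$ we have $1-a\ge\frac12>\alpha$. For $j\ge1$ we have $1-a\ge\frac12+\frac1{l-1}>\gamma$. The claim follows by treating $t\le\sqrt\mu$ and $t\ge\sqrt\mu$ separately.

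**Step 4: contraction.** Let $\Phi(w)$ be $(\mathcal D-\kappa)^{-1}$ applied to the right side of (2). By Steps 1–3 and (3), $\|\Phi(0)\|_*=o(1)$, and $\Phi$ has Lipschitz constant at most $C\delta+o(1)$ on the ball $\|w\|_*\le\delta$. Fix $\delta$ small. For small $\varepsilon$, the map $\Phi$ has a unique fixed point in this ball, and its norm is $o(1)$.

If $w$ is any solution with $\|w\|\le\delta$, then $\mathcal Dw\in X$, so $\|w\|_*<\infty$ and $w=\Phi(w)$. The same estimates give
$$\|w\|_*\le C\delta^2+o(1)(1+\|w\|_*).$$
Hence $\|w\|_*\le\delta$, which proves uniqueness. ∎

### Parts (b) and (c)

Part (b) follows from the bounds $|\hat f_{j,k}|\le Ce^{-\rho|k|}$ and $|k\cdot\omega|^{-1}\le C_{\beta'}e^{\beta'|k|}$, valid for every $\beta'>\beta(\omega)$.

For (c), choose $\rho<\rho_1<p\beta(\omega)/(l-1)$ and put $b=\sum_{k\ne0}e^{-\rho_1|k|}e^{ik\cdot\theta}$. There are $k_n$ with $|k_n|\to\infty$ such that $r_n=|k_n\cdot\omega|^{1/(l-1)}$ satisfies $r_n^p=o(\hat b_{k_n})$. Put $\varepsilon_n=r_n^{l-p}$.

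Suppose that, along a subsequence, there are response solutions with $\|u_n\|_{L^l}=O(r_n)$. The $k_n$-th Fourier coefficient of
$$\varepsilon b=\partial_\omega u_n-u_n^l-\varepsilon au_n^p$$
gives $r_n^{l-p}\hat b_{k_n}=O(r_n^l)$. This is a contradiction, and settles odd $l$.

For even $l$, taking the mean of the same equation gives $\|u_n\|_{L^l}^l\le\varepsilon_n|a|\,\|u_n\|_{L^l}^p$. So the bound $O(r_n)$ is automatic, and there is no response solution for large $n$. Discard the remaining $n$. ∎

## 3. Proof of Theorem 2

From now on we consider the flows
$$\dot\theta=\omega,\qquad\dot x=F(\theta,x)+\lambda.\tag{4}$$
We write $F[x_1,\dots,x_n]$ for divided differences in $x$. If $x<x'$ are solutions over the same base orbit, with parameters $\lambda$ and $\lambda'$, then
$$\frac d{dt}\log(x'-x)=F[x,x']+\frac{\lambda'-\lambda}{x'-x}.\tag{5}$$

The next two lemmas are standard (for the second, compare [StS]). In both, $\omega$ is nonresonant.

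**Lemma 5.** *A hyperbolic response solution $u$ of (4) continues to nearby $\lambda$, continuously in the sup norm. It is $C^k$ $(k\ge1)$, or analytic, if $F$ is.*

*Proof.* Let $a=F_x(\cdot,u)$. By unique ergodicity, $\int_0^Ta(\theta+t\omega)\,dt=\chi(u)T+o(T)$ uniformly in $\theta$. Variation of constants therefore inverts
$$\partial_\omega-a:\{v\in C(\mathbb T^d):\partial_\omega v\in C(\mathbb T^d)\}\to C(\mathbb T^d).$$
Apply the implicit function theorem to $\partial_\omega v=F(\cdot+\xi,v)+\lambda$, with parameters $(\xi,\lambda)$. At the original $\lambda$, local uniqueness gives $v=u(\cdot+\xi)$. So $u$ is as regular as $F$. ∎

**Lemma 6.** *Let $S$ be a nonempty compact invariant set whose fibres are intervals. If $\int F_x\,d\nu<0$ for every invariant probability measure $\nu$ on $S$, then $S$ is the graph of a hyperbolic response solution.*

*Proof.* There is $T>0$ such that $\int_0^TF_x\,dt\le-1$ along every orbit in $S$. Otherwise a limit of empirical measures would contradict the hypothesis. The maximal fibre length $\ell$ then satisfies $\ell\le\ell/e$, so $\ell=0$. By minimality $S$ projects onto $\mathbb T^d$, and a compact graph is continuous. ∎

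**Set-up.** Reverse time, so that the equation becomes (4) with $F=-(x^l+h+\varepsilon f)$, $\lambda=-\varepsilon s$, and $\omega$ replaced by $-\omega$. Put
$$R=(2(A+2)|\varepsilon|)^{1/l}.$$
For $R\le|x|\le1/(2A)$, the field $F+\lambda$ has the sign of $-x^l$. So every full orbit in $|x|\le1/(2A)$ lies in $|x|\le R$. On this strip $|F_{xx}|\le K:=C_1R^{l-2}$, with $C_1=C_1(l,A)$.

Let $B_\lambda$ be the union of these full orbits. It is compact. For odd $l$ it is nonempty, because the strip is forward invariant.

When $B_\lambda\ne\emptyset$, let $u_\lambda(\theta)$ be the top of its fibre. Let $v_\lambda(\theta)$ be the bottom of the fibre of the closure of the graph of $u_\lambda$. Both graphs are invariant, $u_\lambda$ is upper semicontinuous, and $v_\lambda$ is lower semicontinuous. Hence
$$S_\lambda=\{(\theta,x):v_\lambda(\theta)\le x\le u_\lambda(\theta)\}$$
is compact and invariant.

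**The sets $S_\lambda$ are strictly ordered.** Let $\lambda<\lambda'$. Solutions with parameter $\lambda'$ that start at height $R$ stay between $u_\lambda$ and $R$. Sending the starting time to $-\infty$ gives $w:=u_{\lambda'}-u_\lambda\ge0$.

Along full orbits, $\dot w\ge-K_1w+\lambda'-\lambda$, where $K_1>0$ bounds $|F_x|$. Hence $w\ge(\lambda'-\lambda)/K_1$. Thus $v_{\lambda'}>u_\lambda$ at every continuity point of $u_\lambda$, and such points exist by Baire's theorem. The set $\{v_{\lambda'}>u_\lambda\}$ is open, invariant and nonempty, so it is all of $\mathbb T^d$.

**Exceptional parameters.** If $\lambda\in-\varepsilon E$, Lemma 6 gives an invariant probability measure $\nu_\lambda$ on $S_\lambda$ with $\int F_x\,d\nu_\lambda\ge0$. It projects to Haar measure. Put $m_\lambda=\int x\,d\nu_\lambda\in[-R,R]$.

For two such parameters $\lambda<\lambda'$, let $\nu$ be the fibre product of $\nu_\lambda$ and $\nu_{\lambda'}$ over $\mathbb T^d$. It is an invariant measure on triples $(\theta,x,x')$. By the strict ordering, $\log(x'-x)$ is bounded on its support. Integrating (5) gives
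$$\int F[x,x']\,d\nu=-(\lambda'-\lambda)\int\frac{d\nu}{x'-x}.\tag{6}$$

**(a)** We have $F[x,x']\ge F_x(\theta,x)-\frac K2(x'-x)$. Thus (6) and Jensen's inequality give
$$\frac K2(m_{\lambda'}-m_\lambda)\ge\frac{\lambda'-\lambda}{m_{\lambda'}-m_\lambda},$$
that is, $m_{\lambda'}-m_\lambda\ge\sqrt{2(\lambda'-\lambda)/K}$. Summing over consecutive points,
$$\sum_i\sqrt{s_i-s_{i-1}}\le R\sqrt{2K/|\varepsilon|}\le C.$$
In particular, a $\delta$-separated subset of $E$ has at most $1+C\delta^{-1/2}$ points.

**(b)** If $l=3$ and $\varepsilon$ is small, $F_x$ is concave on $|x|\le R$. Hence $F[x,x']\ge\frac12(F_x(\theta,x)+F_x(\theta,x'))$. The left side of (6) is then nonnegative, while the right side is negative. So $E$ cannot contain two points.

**(c)** For odd $l$ and small $R$, we have $lx^{l-1}+h_x\ge0$ on $|x|\le R$. Every invariant probability measure there satisfies
$$\int F_x\,d\nu\le-\varepsilon\bar f_1+A|\varepsilon|R<0.$$
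So $E$ is empty.

The regularity assertion is Lemma 5. ∎

## 4. Proof of Theorem 3

We approximate $\omega$ by rational vectors, in the spirit of Anosov and Katok [AK]. Each approximating system has an upper and a lower stable state. We tune it so that a tiny positive constant added to the field destroys the lower state, and a tiny negative one destroys the upper state. The two states stay a definite distance apart on average. Lemma 7 shows that in the limit this excludes a response solution.

After reversing time, we study (4) with
$$F(\theta,x)=-x^l+\varepsilon\big(x+b(\theta)+c(\theta)x^2\big),\qquad r:=\varepsilon^{1/(l-1)}.$$
Note that $F_x$ is strictly concave in $x$. A *subsolution* satisfies $\partial_\omega v\le F(\theta,v)+\lambda$, and a *supersolution* satisfies the reverse inequality.

Call $k\in\mathbb Z^d$ *odd* if $k_1$ is odd. Call a function *odd* if all its Fourier modes are odd. Odd functions have mean zero. If $b,c$ are odd, then (4) has the symmetry
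$$(\theta,x,\lambda)\mapsto(\theta+\pi e_1,-x,-\lambda).$$

The polynomial $y^l-y$ has a local minimum $-s_0<0$ at $y_0=l^{-1/(l-1)}$. For $s\ge-s_0$, let $Y(s)\geq y_0$ be the largest root of $y^l-y=s$. Fix $m_0$ and $\kappa\in(0,1)$ with
$$y_0<m_0<\int_{\mathbb T}Y(s_0\cos\psi)\,d\psi,\qquad1+2\kappa<l\,m_0^{l-1}.$$
Throughout, $0<\varepsilon\le\frac14$ and $\|b\|_\infty,\|c\|_\infty<\kappa$. For $|\lambda|<\frac14$, bounded full orbits exist and all lie in $|x|<1$.

### 4.1. A criterion for nonexistence

For $0<\eta<\frac14$, say that **$P(\eta)$ holds** if there are $v\in C^1(\mathbb T^d)$, $\theta_0\in\mathbb T^d$ and $T>0$ such that:

* $\bar v>m_0r$ and $\partial_\omega v<F(\theta,v)+\eta$ on $\mathbb T^d$;
* the solution with $\lambda=\eta$ starting at $(\theta_0,-1)$ is strictly above $v$ at time $T$.

This is an open condition on $(\omega,\varepsilon,b,c)$, with the sup norm on $b$ and $c$.

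**Lemma 7.** *Let $\omega$ be nonresonant and $b,c$ odd. If $P(\eta)$ holds along a sequence $\eta\to0$, there is no response solution for $\lambda=0$.*

*Proof.* Let $u^-_\lambda\le u_\lambda^+$ be the bottom and top of the set of bounded full orbits. The second condition in $P(\eta)$ holds for an open set of initial phases. Every base orbit visits that set at arbitrarily negative times. By comparison $u_\eta^-\ge v$. Using the symmetry as well,
$$\int u_\eta^->m_0r,\qquad\int u_{-\eta}^+<-m_0r.\tag{7}$$

Write $u^\pm=u_0^\pm$. Limits of full orbits in $|x|\le1$ are bounded full orbits, so $u^+\ge\limsup u_\eta^-$. Fatou's lemma gives $\int u^+\ge m_0r$. By Jensen's inequality,
$$\chi(u^+)\le\varepsilon(-l\,m_0^{l-1}+1+2\kappa)<0.$$
By symmetry $\chi(u^-)<0$.

Suppose $u$ is a response solution. If $\chi(u)\ne0$, its continuation from Lemma 5 contradicts (7). So $\chi(u)=0$. The sets $\{u=u^\pm\}$ are invariant and cannot have full measure. By ergodicity, $u^-<u<u^+$ almost everywhere.

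We finish with a form of the negative Schwarzian argument (compare [J], [DNO]). Put
$$\Psi=\log\frac{(u^+-u)(u-u^-)}{u^+-u^-}.$$
By (5), $\partial_\omega\Psi=F[u,u^+]+F[u^-,u]-F[u^-,u^+]$, which is bounded. Its mean is zero: the quotient $(\Psi(\theta+T\omega)-\Psi(\theta))/T$ tends to that mean almost everywhere, and to $0$ in measure. Since $F_x$ is strictly concave,
$$F_x(\theta,u)-\partial_\omega\Psi=-(u^+-u)(u-u^-)\,F[u^-,u,u,u^+]>0\quad\text{a.e.}$$
Integrating gives $\chi(u)>0$, a contradiction. ∎

### 4.2. Rational frequencies

Let $\omega\in\mathbb Q^d\setminus\{0\}$, let $\tau$ be a period of the base flow, and let $b,c$ be trigonometric polynomials. A *resonance* is an integer vector $k\ne0$ with $k\cdot\omega=0$.

The value at time $\tau$ of the solution starting at $(\theta,x)$ has positive derivative in $\lambda$, and ranges over $\mathbb R$. So there is a unique $\lambda=L_\theta(x)$ for which this solution is $\tau$-periodic. The function $L$ is smooth in $(\theta,x)$ and continuous in $(\varepsilon,b,c)$. Comparison gives:

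**(C)** If $v$ is a periodic subsolution for $\lambda$ along the orbit of $\theta$, then $L_\theta(v(\theta))\le\lambda$, strictly unless $v$ is a solution. For supersolutions the inequality is reversed.

In particular $L_\theta(x)\to\pm\infty$ as $x\to\pm\infty$. By implicit differentiation, $L_\theta'(x)$ has the sign of $-\int_0^\tau F_x\,dt$ along the periodic solution.

**The shape of $L_\theta$.** Let $Z=\{L_\theta'\le0\}$. Suppose $x<x'$ lie in $Z$ and $L_\theta(x)\le L_\theta(x')$. The two periodic solutions are then strictly ordered. By (5) and strict concavity,
$$0\ge\int_0^\tau F[x,x']\,dt>\frac12\int_0^\tau\big(F_x(x)+F_x(x')\big)\,dt\ge0,$$
which is absurd. So $L_\theta$ is strictly decreasing on $Z$. Since $L_\theta$ would increase across a gap of $Z$, there are no gaps. Thus $Z$ is empty or a compact interval $[z^-,z^+]$.

Call $L_\theta$ *folded* if $z^-<z^+$. In that case put
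$$\lambda^+(\theta)=L_\theta(z^-)>\lambda^-(\theta)=L_\theta(z^+).$$
The two increasing branches have inverses
$$U(\theta,\lambda)\ge z^+\quad(\lambda\ge\lambda^-),\qquad D(\theta,\lambda)\le z^-\quad(\lambda\le\lambda^+).$$

The interval $[\lambda^-,\lambda^+]$ consists of the parameters admitting a periodic solution with $\int_0^\tau F_x\,dt\ge0$. Hence $\lambda^\pm$ are constant along base orbits. The functions $U$ and $D$ give the largest and smallest periodic solutions. They are smooth where $\lambda>\lambda^-$ and $\lambda<\lambda^+$, respectively.

Strict local extrema persist under uniform approximation. So if functions of the above shape converge locally uniformly to a folded one, they are eventually folded, and their turning points and branches converge. Thus being folded is an open condition, and all these objects are continuous in $(\theta,\varepsilon,b,c)$.

When every $L_\theta$ is folded, define
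$$W=\min_\theta\lambda^+(\theta),\qquad M=\int U\big(\theta,\max(0,\lambda^-(\theta))\big)\,d\theta.$$
For odd $b,c$ we have $\lambda^-(\theta+\pi e_1)=-\lambda^+(\theta)$, so $\max\lambda^-=-W$.

**Definition.** A compact interval $J\subset(0,\frac14]$ is *good* for $(\omega,b,c)$ if:

* for all $\varepsilon\in J$, every $L_\theta$ is folded and $M>m_0r$;
* $W$ takes both positive and negative values on $J$.

For fixed $\omega$, goodness is an open condition on $(b,c)$. In the next three lemmas, $b$ and $c$ are odd.

**Lemma 8.** *For each $\eta\in(0,\frac14)$, a good interval contains a good subinterval on which $P(\eta)$ holds.*

*Proof.* Choose a subinterval on which $W$ takes both signs and $|W|<\eta/2$. There $v=U(\cdot,\eta/2)$ is smooth, is a strict subsolution for $\lambda=\eta$, and has $\bar v\ge M$.

Let $\theta_0$ minimize $\lambda^+$. Since $\eta>\lambda^+(\theta_0)$, the only periodic solution over $\theta_0$ for $\lambda=\eta$ is $U(\cdot,\eta)>v$. It attracts all solutions over that base orbit, since the period map is increasing and has bounded forward orbits. ∎

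**Lemma 9 (creating a good interval).** *Suppose no Fourier mode of $b$ is a resonance, and let $k$ be an odd resonance. There is $\delta>0$ such that, for all small $\varrho>0$, the interval $\{\varepsilon:|\varrho/r-1|\le\delta\}$ is good for $(\omega,\ b+\varrho s_0\cos k\cdot\theta,\ c)$.*

*Proof.* Write $b=\partial_\omega V$ with $V$ a trigonometric polynomial. Put $q=\varrho/r$ and $v=ry+\varepsilon V$, with $y$ constant. Since $\varepsilon=r^{l-1}=o(r)$, the new field satisfies
$$\partial_\omega v-F(\theta,v)=r^l\big(y^l-y-qs_0\cos k\cdot\theta+o(1)\big)$$
as $\varrho\to0$, uniformly for bounded $y$ and $q\in[\frac12,2]$. As $k\cdot\theta$ is constant along orbits, (C) gives
$$r^{-l}L_\theta\big(ry+\varepsilon V(\theta)\big)\to y^l-y-qs_0\cos k\cdot\theta.$$
Hence every $L_\theta$ is folded for small $\varrho$, and uniformly in $q$,
$$r^{-l}W\to s_0(1-q),\qquad M/r\to\int_{\mathbb T}Y\big(\max(-s_0,qs_0\cos\psi)\big)\,d\psi.$$
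The last integral exceeds $m_0$ for $q$ near $1$. ∎

**Lemma 10 (changing the frequency).** *Let $J_1,\dots,J_n$ be good. Let $k$ be an odd resonance, and let $e\in\mathbb Z^d$ satisfy $k\cdot e=0$. There are an arbitrarily small odd trigonometric polynomial $\tilde c$ and subintervals $J_i'\subset J_i$ that are good for $(\omega+e/N,\ b,\ c+\tilde c)$ for all large integers $N$.*

*Proof.* Call a good interval *prepared* if there is a closed arc $\Gamma\subset\mathbb T$ such that, with $G=\{\theta:k\cdot\theta\in\Gamma\}$, the following hold throughout the interval:

1. $\lambda^+(\theta)>\lambda^-(\theta')$ whenever $k\cdot\theta=k\cdot\theta'$ in $\mathbb T$;
2. $\lambda^-<0$ on $G$, and $\int_GU(\theta,0)\,d\theta-|\mathbb T^d\setminus G|>m_0r$.

Being prepared is an open condition on $c$.

**Step 1. After an arbitrarily small odd change of $c$, a good interval $J$ contains a prepared one.**

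Choose $t_0>0$ so small that $J$ stays good under every change of $c$ of size at most $2t_0$, odd or not. For a constant $|t|\le2t_0$, let $\lambda^+(\theta;t)$ and $W(\varepsilon;t)$ refer to $c+t$.

The value $\lambda^+(\theta;t)$ is strictly decreasing in $t$. To see this, let $t<t'$ be close. For $c+t'$, the periodic solution through $z^-(t')$ has $\int F_x=0$. It is therefore not identically zero, because $F_x(\theta,0)=\varepsilon$. So for $c+t$ it is a supersolution but not a solution. By (C) and $z^-(t')<z^+(t)$,
$$\lambda^+(\theta;t')<L_\theta(z^-(t');t)\le\lambda^+(\theta;t).$$

Since $W(\cdot;t_0)$ takes both signs, it has a zero $\varepsilon_*\in J$ that is a limit of points of $J$ where it is positive. Let $\theta_0$ minimize $\lambda^+(\cdot;t_0)$ at $\varepsilon_*$. Replace $c$ by the odd function
$$c+s\cos k\cdot(\theta-\theta_0).$$
The added term is constant on each base orbit.

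At $(\varepsilon,s)=(\varepsilon_*,t_0)$, strict monotonicity shows that $\lambda^+\ge0$. Equality holds at $\theta_0$, and can hold only where $k\cdot\theta=k\cdot\theta_0$. By symmetry $\lambda^-\le0$, with equality only where $k\cdot\theta=k\cdot\theta_0+\pi$. This gives condition 1. Since $M>m_0r$, condition 2 holds when $\Gamma$ omits only a short arc around $k\cdot\theta_0+\pi$. Both conditions persist near $(\varepsilon_*,t_0)$.

Choose $\varepsilon'\in J$ near $\varepsilon_*$ with $W(\varepsilon';t_0)>0$. For $s=t_0$, the new $W$ is positive at $\varepsilon'$. For $s$ slightly larger, it is still positive at $\varepsilon'$ and is negative at $\varepsilon_*$. The interval between these two points is prepared.

Apply Step 1 to $J_1,\dots,J_n$ in turn, with successively smaller changes. By openness, all the resulting subintervals are prepared simultaneously.

**Step 2. A prepared interval $J$ is good for $\omega_N=\omega+e/N$ when $N$ is large.**

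Take any sequences $N\to\infty$, $\varepsilon_N\to\varepsilon$ in $J$, and $\theta_N\to\theta_*$. Let $L_N$ be the function $L$ for $(\omega_N,\varepsilon_N,\theta_N)$. Objects without the index $N$ refer to $(\omega,\varepsilon)$.

The function $k\cdot\theta$ is constant on the compact torus $\Sigma=\theta_*+\mathbb R\omega+\mathbb Re$. By condition 1,
$$\Lambda^-:=\max_\Sigma\lambda^-<\Lambda^+:=\min_\Sigma\lambda^+.$$
The $\omega_N$-orbit of $\theta_N$ converges to $\Sigma$ in the Hausdorff metric. Indeed, it consists of the points
$$\theta_N+t\omega+\frac{j\tau+t}{N}\,e,\qquad j\in\mathbb Z,\quad0\le t\le\tau.$$
We claim that $L_N$ is eventually folded and that $\lambda_N^+\to\Lambda^+$.

*Lower bound.* Take $\Lambda^-<\lambda_1<\lambda<\lambda_2<\Lambda^+$. The functions $D_2=D(\cdot,\lambda_2)<U_1=U(\cdot,\lambda_1)$ are smooth near $\Sigma$. For large $N$, along the new orbit and for the parameter $\lambda$, $D_2$ is a strict supersolution and $U_1$ is a strict subsolution. By (C),
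$$L_N(D_2(\theta_N))>\lambda>L_N(U_1(\theta_N)).$$
So $L_N$ is folded, $\lambda_N^+>\lambda$, and $z_N^-<U_1(\theta_N)$.

*Upper bound.* Let $\lambda'>\Lambda^+$, and choose $\theta_1\in\Sigma$ with $\lambda^+(\theta_1)=\Lambda^+$. Choose $R$, independent of $N$, such that all periodic solutions for $\lambda'$ lie above $-R$.

For $(\omega,\varepsilon,\lambda')$, the solution from $(\theta_1,-R)$ converges to the unique periodic solution $U(\cdot,\lambda')$. It therefore exceeds $U_1$ at some finite time. By continuous dependence, the same holds for $(\omega_N,\varepsilon_N,\lambda')$, for large $N$ and initial phases near $\theta_1$.

The new base orbit contains such a phase. So every periodic solution for $\lambda'$ over it exceeds $U_1$ at some time. It then does so at all times, by periodicity and because $U_1$ is a subsolution. Thus $L_N\ne\lambda'$ on $(-\infty,U_1(\theta_N)]$, and hence $L_N<\lambda'$ there. This half-line contains $z_N^-$, so $\lambda_N^+<\lambda'$. The claim is proved.

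By compactness, for large $N$ all the new functions $L_\theta$ are folded, for all $\varepsilon\in J$. Applying the claim to minimizers of $\lambda_N^+$, and to a fixed minimizer of $\lambda^+$, gives $W_N(\varepsilon)\to W(\varepsilon)$. So $W_N$ takes both signs on $J$.

It remains to bound $M_N$. Its integrand is at least the largest periodic solution for $\lambda=0$, which exceeds $-1$. The set $G$ is invariant under the $\omega_N$-flow. For small fixed $\delta>0$ and large $N$, the function $U(\cdot,-\delta)$ is a strict subsolution on $G$ for $(\omega_N,\varepsilon_N)$ and $\lambda=0$. It therefore lies below the largest periodic solution. Letting $\delta\to0$,
$$\liminf M_N(\varepsilon_N)\ge\int_GU(\theta,0)\,d\theta-|\mathbb T^d\setminus G|>m_0r.$$
By compactness, $M_N>m_0r$ on $J$ for large $N$. ∎

### 4.3. The induction

Enumerate $\mathbb Z^d\setminus\{0\}$ as $k^{(1)},k^{(2)},\dots$. Start with $b_0=c_0=0$, any $\delta_0\in(0,\kappa)$, and a rational vector $\omega_0=(p_1,\dots,p_d)/q$ with $p_2$ odd. Such vectors are dense, and $(p_2,-p_1,0,\dots,0)$ is an odd resonance.

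After step $n$ we will have:

* a rational vector $\omega_n$ with an odd resonance;
* odd trigonometric polynomials $b_n,c_n$, with no mode of $b_n$ resonant for $\omega_n$;
* good intervals $J_{j,n}\subset(0,1/j]$ for $1\le j\le n$, with $J_{j,n}\subset J_{j,n-1}$ for $j<n$.

Step $n$ has three parts.

1. Apply Lemma 9 with an odd resonance $k'$ of $\omega_{n-1}$. Take $\varrho$ so small that the old intervals stay good and the new one lies in $(0,1/n]$. This defines $b_n$.

2. The integer vectors orthogonal to $\omega_{n-1}$ form a lattice of rank $d-1\ge2$. If $k''$ is a resonance independent of $k'$, the vectors $k'+2ik''$, $i\geq1$, are pairwise non-parallel odd resonances. Choose one, $k$, parallel to neither $k'$ nor $k^{(n)}$. Then choose $e\in\mathbb Z^d$ with
$$e\cdot k=0,\qquad e\cdot k'\ne0,\qquad e\cdot k^{(n)}\ne0.$$
Lemma 10 gives $c_n$, the vector $\omega_n=\omega_{n-1}+e/N$, and good subintervals. For large $N$, neither $k^{(n)}$ nor any mode of $b_n$ is resonant for $\omega_n$, while $k$ remains a resonance.

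3. By Lemma 8, shrink the intervals so that $P(1/(n+4))$ holds on all of them.

By openness and compactness, there is $\delta_n>0$ such that every $(\omega,b,c)$ within $\delta_n$ of $(\omega_n,b_n,c_n)$ satisfies $k^{(n)}\cdot\omega\ne0$, and satisfies $P(1/(n+4))$ for all $\varepsilon\in\bigcup_jJ_{j,n}$.

The changes at step $n$ can be made arbitrarily small, and those of $b$ and $c$ involve only the modes $\pm k'$ and $\pm k$. Make the total change smaller than $2^{-n}\min(\delta_0,\dots,\delta_{n-1})$, measuring $b$ and $c$ in the sup norm on $|\operatorname{Im}\theta_i|\le n$.

Then $(\omega_n,b_n,c_n)$ converges to a limit $(\omega,b,c)$ that lies within $\delta_n$ of stage $n$, for every $n$. The vector $\omega$ is nonresonant and within $\delta_0$ of $\omega_0$. The functions $b,c$ are entire and odd.

Choose $\varepsilon_j\in\bigcap_{n\ge j}J_{j,n}$. At $\varepsilon_j$, property $P(1/(n+4))$ holds for all $n\ge j$. By Lemma 7 there is no response solution. Replacing $\omega$ by $-\omega$ undoes the time reversal and proves Theorem 3. ∎
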